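\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\dom}{dom}
\newcommand{\KL}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oDia}{D^{\circ}}

\title[Short proofs for the usual torus action]{Short proofs for the usual torus action on matrix Schubert and Kazhdan--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
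\subjclass[2020]{Primary: 14M15, 14M25; Secondary: 05A05, 52B20}

\begin{document}

\begin{abstract}
A matrix Schubert variety splits as $\overline{X_w}=Y_w\times\CC^d$ with $d$ maximal. Donten-Bury, Escobar and Portakal proved that the complexities of the usual torus action on the varieties $Y_w$ are exactly the nonnegative integers other than~$1$. We give a short proof with no case analysis: the complexity counts certain boxes in the permutation matrix of $w$, and from one such box we construct two. We also reprove their description of the extremal rays of the weight cone of a Kazhdan--Lusztig variety, without using the tangent spaces of Schubert varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a torus acts on a normal variety, part of the geometry can be encoded by polyhedra~\cite{AH}. The size of the remaining part is measured by the \emph{complexity} of the action, the codimension of a general orbit. Complexity~$0$ is the case of toric varieties. For a family of varieties with a natural torus action, one therefore asks which members are toric, and then which other complexities occur.

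The matrix Schubert varieties $\overline{X_w}$ of Fulton~\cite{Fulton}, indexed by permutations $w\in S_n$, form such a family. After splitting off an affine space, one is left with a variety $Y_w$ on which a torus acts by rescaling rows and columns. This is called the \emph{usual torus action}. Escobar and M\'esz\'aros~\cite{EMes} classified the toric $Y_w$, Portakal~\cite{Portakal} reproved their result using bipartite graphs, and Stelzer~\cite{Stelzer} gave a criterion by pattern avoidance. Donten-Bury, Escobar and Portakal~\cite{DEP} found all complexities that occur, and they described the weight cones of the more general Kazhdan--Lusztig varieties $\KL_{v,w}$. Their work was continued in~\cite{EMeza,NPP}; in particular, Escobar and Meza determined the complexities that occur for fixed~$n$. Both of these papers refer to~\cite{DEP} for the exclusion of complexity~$1$, and we know of no other proof of it.

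Our purpose is to give simpler proofs of the two main theorems of~\cite{DEP}. Section~\ref{sec:toric} collects two standard facts on weight cones. In Section~\ref{sec:msv} we prove the first theorem, which is \cite[Thms.~3.14 and~3.15]{DEP}.

\begin{mainthm}[Theorem~\ref{thm:gap}, Theorem~\ref{thm:exist}]\label{main1}
Let $k\ge0$ be an integer. Some $Y_w$ has complexity $k$ under the usual torus action if and only if $k\neq1$.
\end{mainthm}

As in~\cite{DEP}, we begin by writing the complexity as a number of boxes in a diagram. The proof there then assumes that there is exactly one such box, and excludes four configurations of its neighbours in turn. We instead describe the boxes through the $1$s of the permutation matrix. One box gives two $1$s south-west of a box of the opposite Rothe diagram, and two such $1$s give two boxes. For existence, one explicit family of permutations replaces the direct sum construction of~\cite{DEP}. The only result we quote is Fulton's description of the equations and the dimension of $\overline{X_w}$.

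In Section~\ref{sec:kl} we prove the second theorem, which is \cite[Thm.~4.11]{DEP}. Here $\ell$ is the number of inversions, $t_{p,q}$ is the transposition of $p$ and $q$, and $\le$ is the Bruhat order.

\begin{mainthm}[Theorem~\ref{thm:rays}]\label{main2}
Let $v\le w$. The weight cone of $\KL_{v,w}$ is generated by the weights $e_{v(j)}-e_i$ of those coordinates $z_{ij}$ of the opposite Schubert cell $\Omega_v^\circ$ for which $t_{v(j),i}v\le w$ and $\ell(t_{v(j),i}v)=\ell(v)+1$. Each of these weights spans an extremal ray.
\end{mainthm}

The proof in~\cite{DEP} rests on the Lakshmibai--Seshadri description of the tangent spaces of Schubert varieties \cite[Thm.~5.5.3]{BL}. We replace that theorem by a limit along a one-parameter subgroup and a comparison of three $2\times2$ matrices. The remaining combinatorial step follows~\cite{DEP}. Closely related results are due to Lee and Masuda~\cite{LM}, who describe the corresponding cones for Schubert varieties, and to Graham and Kreiman~\cite{GK}, who show in all Lie types that the tangent weights lie in the cone generated by the weights of invariant curves. We use neither.

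\section{Toric background}\label{sec:toric}

Let $T$ be a torus with character lattice ${\sf M}(T)$. Suppose that $T$ acts on $\CC^N$ so that $t\in T$ multiplies the coordinate $x_k$ by $t^{\alpha_k}$. We call $\alpha_k\in{\sf M}(T)$ the \emph{weight} of $x_k$. The \emph{weight cone} of a closed $T$-stable subvariety $X\subseteq\CC^N$ is
\[
\sigma(X)=\cone(\alpha_k\mid x_k\text{ is not identically zero on }X)\subseteq{\sf M}(T)\otimes\RR .
\]
These coordinates generate $\CC[X]$, so $\sigma(X)$ is also the cone generated by all weights of $\CC[X]$.

The orbit of a point $P$ is isomorphic to the image of the homomorphism $t\mapsto(t^{\alpha_k})_{x_k(P)\neq0}$. Its dimension is therefore that of the span of these $\alpha_k$. Taking $P$ general in an irreducible $X$, we get
\begin{equation}\label{eq:complexity}
\text{complexity of }X=\dim X-\dim\sigma(X).
\end{equation}

The following lemma is needed only in Section~\ref{sec:kl}. Its proof is the standard limit argument from the orbit--cone correspondence, see \cite[Sec.~3.2]{CLS}.

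\begin{lem}\label{lem:limit}
Suppose that $\alpha_1,\ldots,\alpha_N$ lie in an open half-space and that no two are proportional. If $\alpha_k$ spans an extremal ray of $\sigma(X)$, then $X$ contains a point whose only nonzero coordinate is $x_k$.
\end{lem}

\begin{proof}
An extremal ray contains one of the generators of the cone, here necessarily $\alpha_k$. Hence $x_k(P)\neq0$ for some $P\in X$. Choose an integral linear form $\lambda$ which is zero on the ray and positive on the rest of $\sigma(X)$. The corresponding one-parameter subgroup moves $P$ to the points with coordinates $s^{\lambda(\alpha_l)}x_l(P)$, where $s\in\CC^*$. The exponent is zero for $l=k$ and positive for every other $l$ with $x_l(P)\ne0$. Since $X$ is closed, it contains the limit as $s\to0$, which is the required point.
\end{proof}

\section{Torus action on matrix Schubert varieties}\label{sec:msv}

\subsection{Background on matrix Schubert varieties}

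We use the conventions of~\cite{DEP}. Let $[n]=\{1,\ldots,n\}$. A \emph{box} is a position $(i,j)\in[n]^2$ of an $n\times n$ matrix. We say that $(i,j)$ is \emph{south-west} of $(a,b)$ if $i\ge a$ and $j\le b$, and \emph{strictly south-west} of $(a,b)$ if $i>a$ and $j<b$. For $M\in\CC^{n\times n}$, let $r_M(a,b)$ be the rank of the submatrix formed by the boxes south-west of $(a,b)$.

We identify $w\in S_n$ with the matrix having $1$s in the boxes $(w(j),j)$ and $0$s elsewhere, and we call these boxes the \emph{dots} of $w$. Thus $r_w(a,b)$ counts the dots south-west of $(a,b)$. The \emph{opposite Rothe diagram} is
\[
\oDia(w)=\{(i,j)\mid w(j)<i,\ w^{-1}(i)>j\}.
\]
The two inequalities say that neither the dot in column $j$ nor the dot in row $i$ is south-west of $(i,j)$. In other words,
\begin{equation}\label{eq:diagram}
\text{a box is in }\oDia(w)\iff\text{every dot south-west of it is strictly south-west of it.}
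\end{equation}

Let $B\subset GL_n(\CC)$ be the group of upper triangular matrices and $T\subset B$ the diagonal torus. The \emph{matrix Schubert variety} $\overline{X_w}$ is the closure of $BwB$ in $\CC^{n\times n}$.

\begin{thm}[{\cite[Prop.~3.3, Lem.~3.10]{Fulton}}]\label{thm:fulton}
The variety $\overline{X_w}$ is irreducible of dimension $n^2-|\oDia(w)|$. It consists of the matrices $M$ with $r_M(a,b)\le r_w(a,b)$ for all boxes $(a,b)$, and it suffices to impose these inequalities for $(a,b)\in\oDia(w)$.
\end{thm}

Let $\SW(w)$ be the set of boxes south-west of some box of $\oDia(w)$, and let $\dom(w)$ be the set of boxes at which $r_w$ vanishes. Then $\dom(w)\subseteq\oDia(w)\subseteq\SW(w)$. Put
\[
L(w)=\SW(w)\setminus\dom(w),\qquad L'(w)=\SW(w)\setminus\oDia(w).
\]
On $\overline{X_w}$, the entries in $\dom(w)$ vanish and the entries outside $\SW(w)$ are unconstrained. As in \cite{EMes,DEP}, the variety $Y_w\subseteq\CC^{L(w)}$ is the image of $\overline{X_w}$ under projection to the remaining entries. Thus $\overline{X_w}=Y_w\times\CC^{n^2-|\SW(w)|}$, and $Y_w$ is irreducible with
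\begin{equation}\label{eq:dim}
\dim Y_w=|L'(w)|.
\end{equation}
It is also normal, because $\overline{X_w}$ is (see \cite[Sec.~2.4]{KM}), but our arguments do not use this.

The \emph{usual torus action} on $Y_w$ is induced by the action $(t,u)\cdot M=tMu^{-1}$ of $T\times T$. The entry in box $(i,j)$ has weight $e_i-f_j$, where $e_1,\ldots,e_n,f_1,\ldots,f_n$ is the standard basis of $\ZZ^n\times\ZZ^n$. If $(i,j)\in L(w)$, then $r_w(i,j)\geq1$, so a matrix whose only nonzero entry is in box $(i,j)$ satisfies the inequalities of Theorem~\ref{thm:fulton}. Hence no coordinate vanishes identically on $Y_w$, and its weight cone is
\[
\sigma_w=\cone(e_i-f_j\mid(i,j)\in L(w)).
\]

\subsection{The complexity of $Y_w$ in terms of dots}

\begin{defn}
A box is \emph{inner} if some dot is strictly south-west of it. Let $C(w)$ be the set of inner boxes of $L'(w)$.
\end{defn}

\begin{ex}\label{ex:3412}
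For $w=3412$ we have $\oDia(w)=\{(4,1),(2,3)\}$, so $\SW(w)$ is the $3\times3$ square in the south-west corner. Its inner boxes are $(2,2)$, $(2,3)$ and $(3,3)$. Hence $C(w)=\{(2,2),(3,3)\}$, see Figure~\ref{fig:family}.
\end{ex}

\begin{figure}[ht]
\centering
\ytableausetup{mathmode,boxsize=1.4em,centertableaux}
\begin{ytableau}
{} & {} & \bullet & {} \\
{} & \times & *(cyan!20) & \bullet \\
\bullet & {} & \times & {} \\
*(cyan!20) & \bullet & {} & {}
\end{ytableau}
\hspace{2cm}
\begin{ytableau}
{} & {} & \bullet & {} & {} & {} \\
{} & \times & *(cyan!20) & {} & {} & \bullet \\
{} & \times & *(cyan!20) & {} & \bullet & {} \\
{} & \times & *(cyan!20) & \bullet & {} & {} \\
\bullet & {} & \times & {} & {} & {} \\
*(cyan!20) & \bullet & {} & {} & {} & {}
\end{ytableau}
\caption{The sets $\oDia(w)$ (shaded) and $C(w)$ (crosses) for $w=3412$ and $w=561432$.}\label{fig:family}
\end{figure}

The next formula is implicit in the first part of the proof of \cite[Thm.~3.14]{DEP}, where the set $H$ below appears as the south-west border of $L(w)$. We prove it directly.

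\begin{prop}\label{prop:count}
The complexity of $Y_w$ is $|C(w)|$.
\end{prop}

\begin{proof}
Let $H$ be the set of boxes of $L(w)$ that are not inner. Such a box has a dot south-west of it, but none strictly south-west, so by~\eqref{eq:diagram} it is not in $\oDia(w)$. Therefore $L'(w)=H\sqcup C(w)$. By \eqref{eq:complexity} and~\eqref{eq:dim}, it is enough to show that the weights of the boxes of $H$ form a basis of the span of~$\sigma_w$.

\emph{They span.} Let $(a,b)\in L(w)$ be inner, with a dot $(i,j)$ strictly south-west of it. The boxes $(a,j)$, $(i,b)$ and $(i,j)$ are in $\SW(w)$ and have this dot south-west of them, so they are in $L(w)$. Moreover,
\[
e_a-f_b=(e_a-f_j)+(e_i-f_b)-(e_i-f_j).
\]
The claim follows by induction on $b-a$.

\emph{They are independent.} Suppose that a nontrivial linear relation has support $S\subseteq H$. Every row or column that meets $S$ meets it at least twice. So the lowest row meeting $S$ contains $(i,j),(i,b)\in S$ with $j<b$, and column $b$ contains some $(a,b)\in S$ with $a<i$. There is a dot south-west of $(i,j)$, and it is strictly south-west of $(a,b)$. This contradicts $(a,b)\in H$.
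\end{proof}

\begin{thm}\label{thm:gap}
No $Y_w$ has complexity $1$.
\end{thm}

\begin{proof}
Suppose that $C(w)$ contains a box $x$. We show that $|C(w)|\ge2$.

There are two distinct dots south-west of $x$: one which is strictly south-west, since $x$ is inner, and one which is not, since $x\notin\oDia(w)$. As $x\in\SW(w)$, both dots are south-west of some $(a,b)\in\oDia(w)$, and strictly so by~\eqref{eq:diagram}.

Let $i$ be the smaller of the row indices of the two dots, and let $j$ be the larger of their column indices. Since $i>a$ and $j<b$, the boxes
\[
(i,b)\qquad\text{and}\qquad(a,j)
\]
are distinct and lie in $\SW(w)$. One of the two dots is due west of $(i,b)$, so $(i,b)\notin\oDia(w)$. The other is strictly south-west of $(i,b)$, so $(i,b)$ is inner. Likewise, one of the two dots is due south of $(a,j)$ and the other is strictly south-west of it. Hence both boxes are in $C(w)$.
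\end{proof}

\begin{thm}\label{thm:exist}
For $k=0$ and for every $k\ge2$, some $Y_w$ has complexity $k$.
\end{thm}

\begin{proof}
For $w=312$ we have $\oDia(w)=\{(2,2)\}$, and $(2,2)$ is the only inner box of $\SW(w)$. So $C(w)=\varnothing$.

For $k\ge2$, let $n=k+2$ and, in one-line notation,
\[
w=[\,n-1,\ n,\ 1,\ n-2,\ n-3,\ \ldots,\ 2\,].
\]
Figure~\ref{fig:family} shows $k=2$ and $k=4$. We have $\oDia(w)=\{(n,1)\}\cup\{(i,3)\mid2\le i\le n-2\}$. Hence $\SW(w)=\{2,\ldots,n\}\times\{1,2,3\}$, and the dots in this rectangle are $(n-1,1)$ and $(n,2)$. It follows that
\[
C(w)=\{(i,2)\mid2\le i\le n-2\}\cup\{(n-1,3)\},
\]
which has $n-2=k$ elements.
\end{proof}

This completes the proof of Theorem~\ref{main1}.

\begin{rem}
The proof of Theorem~\ref{thm:gap} shows that $Y_w$ is toric exactly when no box of $\oDia(w)$ has two dots south-west of it. The same rank condition underlies Stelzer's classification of binomial Schubert determinantal ideals \cite[Sec.~5]{Stelzer}.
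\end{rem}

\section{Torus action on Kazhdan--Lusztig varieties}\label{sec:kl}

\subsection{Background on Kazhdan--Lusztig varieties}

In the \emph{Bruhat order}, $v\le w$ means that $r_v\le r_w$ at every box. Fix $v\le w$ in $S_n$, and let $B_-\subset GL_n(\CC)$ be the group of lower triangular matrices. The \emph{Kazhdan--Lusztig variety} $\KL_{v,w}$ is the intersection, in $GL_n(\CC)/B$, of the Schubert variety $\overline{BwB/B}$ with the opposite Schubert cell $\Omega_v^\circ=B_-vB/B$. The \emph{usual torus action} is left multiplication by~$T$.

We work in the standard coordinates of~\cite{WY}, as in \cite[Sec.~4]{DEP}. Let $\Sigma_v$ be the affine space of matrices that have arbitrary entries $z_{ij}$ in the boxes $(i,j)\in\oDia(v)$ and agree with $v$ elsewhere. The map $Z\mapsto ZB$ identifies $\Sigma_v$ with $\Omega_v^\circ$, and under this identification
\begin{equation}\label{eq:kl}
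\KL_{v,w}=\overline{X_w}\cap\Sigma_v=\{Z\in\Sigma_v\mid r_Z\le r_w\}.
\end{equation}
An element $t\in T$ multiplies $z_{ij}$ by $t_it_{v(j)}^{-1}$. To match the signs of~\cite{DEP} we let $t$ act through its inverse, so that $z_{ij}$ has weight $e_{v(j)}-e_i$. We write $\sigma_{v,w}$ for the weight cone of $\KL_{v,w}$.

\subsection{Extremal rays of the weight cone}

Define a partial order on $[n]$ by
\[
p\prec q\iff p<q\ \text{ and }\ v^{-1}(p)<v^{-1}(q).
\]
Then $(i,j)\in\oDia(v)$ if and only if $v(j)\prec i$. So the coordinates on $\Sigma_v$ are the $y_{pq}:=z_{q,v^{-1}(p)}$ with $p\prec q$, and $y_{pq}$ has weight $e_p-e_q$. For $p\prec q$ we have
\begin{equation}\label{eq:length}
\ell(t_{p,q}v)-\ell(v)=1+2\,|\{m\mid p\prec m\prec q\}|.
\end{equation}
Indeed, exchanging $p$ and $q$ in the one-line notation of $v$ makes $\{p,q\}$ an inversion. The number of inversions that a third value $m$ forms with $p$ and $q$ grows by two if $p\prec m\prec q$, and is otherwise unchanged.

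\begin{lem}\label{lem:axis}
Let $p\prec q$.
\begin{enumerate}
\item A point $Z\in\Sigma_v$ whose only nonzero coordinate is $y_{pq}$ lies in $\KL_{v,w}$ if and only if $t_{p,q}v\le w$. In particular, $t_{p,q}v\le w$ implies $e_p-e_q\in\sigma_{v,w}$.
\item If $p\prec m\prec q$, then $t_{p,m}v\le t_{p,q}v$ and $t_{m,q}v\le t_{p,q}v$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrices $v$, $Z$ and $t_{p,q}v$ differ only in the block with rows $p,q$ and columns $v^{-1}(p),v^{-1}(q)$, and they have no other nonzero entries in these rows and columns. The three blocks are
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\c&1\end{pmatrix}\ \text{ with }c\neq0,\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
A south-west submatrix that meets the block meets it in the lower left entry, the bottom row, the left column, or the whole block. On the lower left entry the three ranks are $0,1,1$, and on each of the other parts they agree. Therefore $r_Z=r_{t_{p,q}v}$. This function equals $r_v+1$ on the rectangle
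\[
R_{pq}=\{(a,b)\mid p<a\le q,\ v^{-1}(p)\le b<v^{-1}(q)\}
\]
and equals $r_v$ elsewhere. Now (1) follows from~\eqref{eq:kl}, and (2) follows from $R_{pm},R_{mq}\subseteq R_{pq}$.
\end{proof}

With $p=v(j)$ and $q=i$, the following is Theorem~\ref{main2}.

\begin{thm}\label{thm:rays}
The cone $\sigma_{v,w}$ is generated by its extremal rays. These are exactly the rays spanned by the vectors $e_p-e_q$ with $p\prec q$, $t_{p,q}v\le w$ and $\ell(t_{p,q}v)=\ell(v)+1$.
\end{thm}

\begin{proof}
The weights $e_p-e_q$ with $p\prec q$ are positive roots, so they lie in an open half-space and no two are proportional. Hence $\sigma_{v,w}$ is generated by its extremal rays, each of which is spanned by one of these weights. By~\eqref{eq:length}, the length condition says that there is no $m$ with $p\prec m\prec q$.

Suppose that $e_p-e_q$ spans an extremal ray. Lemmas~\ref{lem:limit} and~\ref{lem:axis}(1) give $t_{p,q}v\le w$. If $p\prec m\prec q$, then $e_p-e_m$ and $e_m-e_q$ lie in $\sigma_{v,w}$ by the two parts of Lemma~\ref{lem:axis}. Their sum is $e_p-e_q$, which contradicts extremality.

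Conversely, let $p\prec q$ and $t_{p,q}v\le w$, so that $e_p-e_q\in\sigma_{v,w}$. If this vector does not span an extremal ray, it is a positive combination of weights $e_{p'}-e_{q'}$ with $p'\prec q'$ and $(p',q')\neq(p,q)$. Draw an edge $p'\to q'$ for each of them. Comparing coefficients, we see that an edge leaves $p$, and that every vertex other than $q$ with an incoming edge has an outgoing one. Following edges from $p$, we thus reach $q$, in at least two steps. Hence $p\prec m\prec q$ for some $m$, and the length condition fails.
\end{proof}

\begin{ex}
Let $v=\id$ and $w=312$. Then $\KL_{v,w}$ is the surface $z_{31}=z_{21}z_{32}$ in $\CC^3$. It contains the $z_{21}$-axis and the $z_{32}$-axis, whose weights $e_1-e_2$ and $e_2-e_3$ span the extremal rays of $\sigma_{v,w}$. The coordinate $z_{31}$ is not identically zero, although $t_{1,3}v=321\not\le w$. So nonvanishing of a coordinate does not by itself imply the Bruhat inequality, which is why we apply Lemma~\ref{lem:limit} to extremal weights.
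\end{ex}

\end{document}
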